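\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,xspace}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\nats}{\mathbb{N}}
\newcommand{\ap}{\mathrm{AP}}
\newcommand{\vars}{\mathsf{VAR}}
\newcommand{\TS}{\mathcal{T}}
\newcommand{\Full}{\mathcal{F}}
\newcommand{\setL}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\X}{\mathop{\mathbf{X}\vphantom{a}}\nolimits}
\newcommand{\Y}{\mathop{\mathbf{Y}\vphantom{a}}\nolimits}
\newcommand{\F}{\mathop{\mathbf{F}\vphantom{a}}\nolimits}
\newcommand{\G}{\mathop{\mathbf{G}\vphantom{a}}\nolimits}
\newcommand{\J}{\mathop{\mathbf{J}\vphantom{a}}\nolimits}
\newcommand{\D}{\mathop{\mathbf{D}\vphantom{a}}\nolimits}
\newcommand{\U}{\mathbin{\mathbf{U}}}
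\newcommand{\Since}{\mathbin{\mathbf{S}}}
\newcommand{\C}[1]{\langle #1\rangle}
\newcommand{\fo}[1]{\mathsf{#1}}
\newcommand{\inp}{\mathrm{in}}
\newcommand{\enc}{\mathrm{enc}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\ghltl}{\textrm{GHyLTL$_\mathrm{S+C}$}\xspace}
\newcommand{\hltls}{\textrm{HyperLTL$_\mathrm{S}$}\xspace}
\newcommand{\hltlc}{\textrm{HyperLTL$_\mathrm{C}$}\xspace}
\newcommand{\pspace}{\textsc{PSpace}\xspace}

\title{The Complexity of Generalized HyperLTL with Stuttering and Contexts for Every Quantifier Prefix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Regaud and Zimmermann proved that model-checking and finite-state satisfiability for generalized HyperLTL with stuttering and contexts are equivalent to truth in second-order arithmetic. We determine the exact complexity of these two problems, and of satisfiability, for every quantifier prefix. We do so for the full logic and for its fragments with only stuttering and only contexts.

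For every prefix with at least two quantifiers and $k$ blocks, model-checking is $\Sigma^1_k$-complete or $\Pi^1_k$-complete, according to the first quantifier. This holds for a fixed two-state system and also for a fixed sentence. Two reusable variables and one proposition suffice for the equivalence with second-order arithmetic. Finally, given one unconstrained proposition, sentences with $k\ge3$ blocks define exactly the $\Sigma^1_k$ or $\Pi^1_k$ properties of the trace sets of finite systems.
\end{abstract}

\section{Introduction}

Hyperproperties~\cite{CS10} are requirements that compare several executions of a system, such as information-flow policies. The standard logic for them is HyperLTL~\cite{CFKMRS14}, which puts quantifiers over traces in front of an LTL formula. For example,
\[
\forall x.\,\forall y.\ \G(i_x\leftrightarrow i_y)\rightarrow\G(o_x\leftrightarrow o_y)
\]
says that the output~$o$ is determined by the input~$i$. HyperLTL has a decidable model-checking problem, but it traverses all traces at the same speed. We study three logics that lift this restriction.
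\begin{itemize}
\item HyperLTL with stuttering (\hltls)~\cite{BPS21} lets a temporal operator skip, on each trace separately, the positions at which given LTL formulas do not change their values.
\item HyperLTL with contexts (\hltlc)~\cite{BPS21} lets a formula choose the traces on which time advances.
\item Generalized HyperLTL with stuttering and contexts (\ghltl)~\cite{BBST24} has both features, past operators, and arbitrary nesting of quantifiers.
\end{itemize}

Bozzelli, Peron, and S\'anchez showed that model-checking \hltls and \hltlc is undecidable, even without quantifier alternation~\cite{BPS21}. They also showed that the existence of a model consisting of one trace is \pspace-complete for \hltls and $\Sigma^1_1$-hard for \hltlc~\cite{BPS22}. Regaud and Zimmermann~\cite{RZ} then found the complexity of the three unrestricted logics. Satisfiability is $\Sigma^1_1$-complete, as it is for HyperLTL~\cite{FKTZ}, while model-checking and finite-state satisfiability are equivalent to truth in second-order arithmetic. They later proved the same equivalence for asynchronous HyperLTL~\cite{RZ26}.

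The reductions in~\cite{RZ} spend a trace quantifier on every quantifier of arithmetic, including the first-order ones, and further quantifiers on multiplication. For \hltls, the system and the number of propositions also grow with the input. Thus, they do not determine the complexity of any fixed prefix, although specifications usually have short prefixes like $\forall\forall$ or $\forall\exists$. Our aim is to classify all prefixes.

\subsection*{Our Contributions}

For a prefix $w\in\{\exists,\forall\}^+$ with $k$ maximal blocks of equal quantifiers, let $\Lambda(w)$ be $\Sigma^1_k$ if $w$ begins with $\exists$, and $\Pi^1_k$ otherwise. Table~\ref{tab} gives the classification. For the non-prenex logic \ghltl, the prefix constrains the quantifiers along each branch of a sentence.

\begin{table}[t]
\centering
\caption{The classification. Every entry is a completeness result under polynomial-time reductions and holds already for one proposition. S, C, and G stand for \hltls, \hltlc, and \ghltl.}
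\label{tab}
\smallskip
\begin{tabular}{lccccc}
\toprule
 & \multicolumn{2}{c}{Satisfiability} & \multicolumn{2}{c}{Finite-state sat.} & Model-checking\\
 & \multicolumn{2}{c}{(Thm.~\ref{thm:sat})} & \multicolumn{2}{c}{(Thm.~\ref{thm:fss})} & (Thm.~\ref{thm:mc})\\
Prefix $w$ & S & C, G & S & C, G & S, C, G\\
\midrule
$\exists$ and $\forall$ & \pspace & \pspace & \pspace & \pspace & \pspace\\
$\forall^n$, $n\ge2$ & \pspace & $\Sigma^1_1$ & \pspace & $\Sigma^0_1$ & $\Pi^1_1$\\
$\exists\forall^n$, $n\ge1$ & \pspace & $\Sigma^1_1$ & \pspace & $\Sigma^1_2$ & $\Sigma^1_2$\\
all others & $\Sigma^1_1$ & $\Sigma^1_1$ & $\Lambda(w)$ & $\Lambda(w)$ & $\Lambda(w)$\\
\bottomrule
\end{tabular}
\end{table}

Our main result is the last column: for $k\ge2$, exactly $k$ trace quantifiers reach the $k$-th level of the analytical hierarchy. The lower bounds hold for a fixed system with two states, and also for a fixed sentence. So, the alternation hierarchies of all three logics are strict over finite systems. Moreover, if variables may be reused, then two variables and one proposition already give equivalence with second-order arithmetic. With one variable, all three problems are in \pspace.

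Finite-state satisfiability has the same complexity as model-checking, except for the prefixes in the two middle rows. These separate stuttering from contexts. For example, the prefix $\exists\forall$ is \pspace-complete for \hltls and $\Sigma^1_2$-complete for \hltlc. One more existential quantifier makes \hltls $\Sigma^1_2$-complete as well.

Finally, we strengthen completeness to a characterization of expressive power (Theorem~\ref{thm:capture}). Suppose that systems are equipped with one unconstrained proposition. Then, for $k\ge3$, sentences with $k$ blocks that begin with $\exists$ define exactly the $\Sigma^1_k$ properties of trace sets of finite systems, in each of the three logics. Both the extra proposition and the bound $k\ge3$ are necessary.

Our lower bounds do not implement addition and multiplication. Instead, a quantifier-free formula checks that one trace is a computation of a Turing machine, using a second trace as a ruler. The two innermost quantifiers supply the ruler and the computation while also playing their roles as set quantifiers, so no additional quantifier is needed.

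Several ingredients come from earlier work. Blocks of increasing length were used by Finkel to obtain $\Sigma^1_1$- and $\Pi^1_2$-complete problems for two-tape B\"uchi automata~\cite{Finkel09}. Desynchronizing two traces by a proposition that occurs on only one of them, and forcing many traces into a finite system by closedness, are ideas used in~\cite{RZ}. Lemma~\ref{lem:rich} is a form of a result of Staiger~\cite{Staiger97}, and Lemma~\ref{lem:one} adapts a standard coding for LTL~\cite{DS02}. In the table, the $\Sigma^1_1$ upper bound for satisfiability is from~\cite{RZ}. The \pspace entries and the satisfiability entries in the middle rows are close to results of~\cite{BPS21,BPS22}; we prove them in the form we need.

\section{Preliminaries}

A trace over a finite set $\ap$ of propositions is an element of $(2^\ap)^\omega$. A lasso is an ultimately periodic trace. A transition system $\TS$ is a finite directed graph without dead ends, with a nonempty set of initial vertices and with vertices labeled by subsets of $\ap$. The set $\Tr(\TS)$ consists of the label sequences of the infinite paths from initial vertices. It contains a lasso. By K\"onig's lemma it is \emph{closed}: it contains every trace all of whose finite prefixes are prefixes of its members. We write $\Full_\ap$ for the complete graph on $2^\ap$ with all vertices initial, which has all traces. The system $\Full_p=\Full_{\{p\}}$ has two vertices.

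\subsection{Stuttering}

PLTL is LTL with the past operators $\Y$ (yesterday) and $\Since$ (since). Satisfiability and model-checking are \pspace-complete for LTL and PLTL, and satisfiable formulas have lasso models~\cite{SC85}. On a lasso, the positions satisfying a PLTL formula form an effectively ultimately periodic set.

Let $\Gamma$ be a finite set of PLTL formulas. A position $i$ of a trace is a \emph{proper $\Gamma$-changepoint} if $i=0$ or some formula of $\Gamma$ has different values at $i-1$ and $i$. The \emph{$\Gamma$-changepoints} are the proper ones and, if there is a last proper one, all later positions. The $\Gamma$-successor of $i$ is the least $\Gamma$-changepoint above $i$. The $\Gamma$-predecessor of $i>0$ is the greatest one below $i$. In particular, if all formulas of $\Gamma$ are constant on a trace, the $\Gamma$-successor of $i$ is $i+1$.

\subsection{Generalized HyperLTL with Stuttering and Contexts}

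We use the definitions of~\cite{RZ}. Formulas of \ghltl are given by
\[
\phi::= p_x\mid\neg\phi\mid\phi\vee\phi\mid\C{C}\phi\mid\X_\Gamma\phi\mid\phi\U_\Gamma\phi\mid\Y_\Gamma\phi\mid\phi\Since_\Gamma\phi\mid\exists x.\,\phi\mid\forall x.\,\phi .
\]
Here, $x$ belongs to a finite set $\vars$ of variables, which may depend on the formula, and the context $C$ is a nonempty subset of $\vars$. We use the usual abbreviations and omit the label $\Gamma=\emptyset$. The size of a formula is its number of distinct subformulas, including those in labels.

A formula is evaluated with respect to a nonempty set $\setL$ of traces, a context $C$, and a partial assignment $\Pi$. The latter maps variables to pairs of a trace and a position, called the pointer. A forward (backward) $\Gamma$-step moves the pointer of every assigned variable in $C$ to its $\Gamma$-successor ($\Gamma$-predecessor). A backward step is undefined if one of these pointers is $0$.
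\begin{itemize}
\item $p_x$ holds if $p$ holds at the pointer of $x$ on the trace of $x$.
\item $\C{C'}\phi$ holds if $\phi$ holds in the context $C'$.
\item $\X_\Gamma\phi$ holds if $\phi$ holds after one forward $\Gamma$-step.
\item $\phi_1\U_\Gamma\phi_2$ holds if, for some $m\ge0$, $\phi_2$ holds after $m$ forward $\Gamma$-steps and $\phi_1$ holds after $j$ such steps for all $j<m$.
\item $\Y_\Gamma$ and $\Since_\Gamma$ are defined in the same way with backward steps, which have to be defined.
\item $\exists x$ and $\forall x$ range over the pairs $(\sigma,0)$ with $\sigma\in\setL$.
\end{itemize}
We write $\setL\models\phi$ if the sentence $\phi$ holds for the empty assignment in the context $\vars$, and $\TS\models\phi$ if $\Tr(\TS)\models\phi$. A sentence is satisfiable if some $\setL$ satisfies it, and finite-state satisfiable if some $\TS$ does. Model-checking asks whether $\TS\models\phi$ for given $\TS$ and $\phi$.

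The logic \hltls consists of the prenex sentences without contexts and past operators (also in labels). The logic \hltlc consists of the prenex sentences without past operators in which all labels are empty. A formula is \emph{synchronous} if it has no quantifiers, contexts, past operators, or nonempty labels. Unless stated otherwise, formulas with free variables are evaluated with all pointers at $0$ in the context $\vars$.

\subsection{Quantifier Prefixes and the Analytical Hierarchy}

Let $w\in\{\exists,\forall\}^+$. We write $\hltls[w]$ and $\hltlc[w]$ for the sentences with prefix $w$. For an arbitrary sentence, read the quantifiers along a branch of the syntax tree, dualizing those under an odd number of negations. The sentence is in $\ghltl[w]$ if every word obtained in this way is a scattered subword of $w$. Thus, upper bounds for $\ghltl[w]$ apply to the other two logics, and lower bounds transfer in the opposite direction. Adding dummy quantifiers transfers a lower bound from $w$ to every prefix that has $w$ as a scattered subword.

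A $\Sigma^1_k$ formula of second-order arithmetic has $k$ alternating blocks of set quantifiers, beginning with $\exists$, followed by a formula with number quantifiers only. The class $\Pi^1_k$ is dual. We use the following facts for $k\ge1$~\cite[Ch.~16]{Rogers}.
\begin{itemize}
\item Both classes of formulas are effectively closed under $\wedge$, $\vee$, and number quantifiers, and one quantifier per block suffices.
\item The true $\Sigma^1_k$ sentences form a $\Sigma^1_k$-complete set, and $\Sigma^1_k\neq\Pi^1_k$.
\item For every $\Sigma^1_1$ set $W$ of infinite words, there is a decidable relation $E$ such that $\alpha\in W$ if and only if some $g\in\nats^\omega$ satisfies $E(\alpha|n,g|n)$ for all $n$. Here, $\alpha|n$ is the prefix of length~$n$. The same holds with a finite word as an additional argument.
\end{itemize}
Instances of decision problems are words $z\in\{0,1\}^+$.

\section{Simulating Turing Machines with Two Traces}

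In this section, we develop the tools for our lower bounds. A computation is written on a trace $y$ as a sequence of rows, one for each configuration. To check it, we have to move the pointer of $y$ from a cell to the same cell in the next row. A second trace $x$ measures this distance.

\subsection{Machines}

A \emph{machine} over an alphabet $A$ is a deterministic one-tape Turing machine with an initial state $q_0$ and a distinguished state $q_f$. It starts on cell $0$ of a tape holding an infinite word over $A\times\{0,1\}$, never halts, and never moves to the left of cell $0$. It \emph{accepts} $\alpha\in A^\omega$ if there is a $\beta\in\{0,1\}^\omega$ such that its run on $(\alpha(0),\beta(0))(\alpha(1),\beta(1))\cdots$ visits $q_f$ infinitely often.

\begin{lem}\label{lem:machine}
Every $\Sigma^1_1$ set $W\subseteq A^\omega$ is the set of words accepted by some machine. For a fixed $\Sigma^1_1$ relation $R$, a machine for $\{\alpha\mid R(z,\alpha)\}$ can be computed from $z$ in polynomial time.
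\end{lem}
\begin{proof}
Take $E$ as above. The machine reads $\beta$ as $0^{g(0)}10^{g(1)}1\cdots$ and tests $E(\alpha|n,g|n)$ for $n=0,1,\dots$ on a separate track of its tape. It visits $q_f$ once after each successful test. If a test fails or $\beta$ has no further $1$, it never visits $q_f$ again. For the second claim, it first writes $z$ on the separate track, which takes $O(|z|)$ states.
\end{proof}

Let $\Delta$ consist of the tape symbols, the pairs of a state and a tape symbol, and a border symbol~$\bot$. As usual, there is a function $f\colon\Delta^3\to\Delta$ such that a cell with content $c'$ and neighbors $c$ and $c''$ has content $f(c,c',c'')$ after one step. A neighbor $\bot$ is treated like a cell without the head.

We represent the letters of $A$ and $\Delta$ by the valuations of two disjoint sets of propositions, such that every valuation represents a letter. Then, every trace has an \emph{input word} in $A^\omega$ and a \emph{cell word} in $\Delta^\omega$. For $a\in A$ and $c\in\Delta$, the Boolean formulas $[a]_x$ and $[c]_y$ test the current input letter of $x$ and the current cell letter of $y$.

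\subsection{Rows and Jumps}

Let $s$ and $b$ be further propositions. Put $\fo{end}_x=(b_x\leftrightarrow\neg\X b_x)$ and
\[
\fo{rows}(x)=s_x\wedge\G\F s_x\wedge\G(s_x\rightarrow\neg\X s_x\wedge\neg\X\X s_x)\wedge\G(\fo{end}_x\leftrightarrow\X s_x).
\]
A trace satisfying this formula is a \emph{leader}. The positions $0=t_0<t_1<\cdots$ at which $s$ holds divide it into rows. Row $j$ begins at $t_j$ and has length $\ell_j=t_{j+1}-t_j\ge3$. The value of $b$ changes exactly between rows, so $\fo{end}_x$ holds exactly at their last positions. A leader is a \emph{ruler} if $\ell_{j+1}=\ell_j+1$ for all $j$.

We treat both logics at once. They differ only in the following two definitions:
\begin{align*}
\text{for \hltls:}&& \fo{foll}(y)&=\G\neg b_y, & \J\psi&=\X_{\{b\}}\psi,\\
\text{for \hltlc:}&& \fo{foll}(y)&=\mathrm{true}, & \J\psi&=\C{x}\big(\neg\fo{end}_x\U(\fo{end}_x\wedge\C{x,y}\X\psi)\big).
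\end{align*}
A trace satisfying $\fo{foll}$ is a \emph{follower}. Note that a leader is also a follower in \hltlc, but not in \hltls. Define
\begin{align*}
\D\psi&=\J\big(\neg\X\fo{end}_x\U(\X\fo{end}_x\wedge\psi)\big),\\
\fo{copy}(x,y)&=\fo{foll}(y)\wedge\G(s_x\leftrightarrow s_y),\\
\fo{grow}(x,y)&=\G(s_x\rightarrow\D s_y).
\end{align*}
When we substitute other variables for $x$ and $y$, we also do so inside $\J$ and $\D$.

\begin{lem}\label{lem:jump}
Let $x$ be assigned a leader and $y$ a follower, and let both be in the context.
\begin{enumerate}
\item Let the pointer of $x$ be in row $j$, let the pointer of $y$ be $i$, and let $\psi$ be a synchronous formula that mentions only $y$. Then, $\D\psi$ holds if and only if $\psi$ holds at position $i+\ell_{j+1}-1$.
\item If $\fo{copy}(x,y)$ holds, then $\fo{grow}(x,y)$ holds if and only if $x$ is a ruler.
\end{enumerate}
\end{lem}
\begin{proof}
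In both logics, $\J$ moves the pointer of $x$ to $t_{j+1}$ and that of $y$ to $i+1$. For stuttering, this is because the $\{b\}$-changepoints of a leader are its row starts, while all positions of a follower are $\{b\}$-changepoints. The until then moves both pointers by $\ell_{j+1}-2$. This proves~(1).

By~(1), $\fo{grow}$ says that $t_j+\ell_{j+1}-1$ is a row start for every $j$. This position lies strictly between $t_j$ and $t_{j+2}$. So, it is a row start if and only if it equals $t_{j+1}$, i.e., if and only if $\ell_{j+1}=\ell_j+1$.
\end{proof}

Hence, if $x$ is a ruler and both pointers are equal, $\D$ moves $y$ to the same offset in the next row.

\subsection{Computations}

For a ruler $\rho$, let $\inp_j(\rho)\in A^\omega$ consist of the input letters at all positions of row $j$ but the first, followed by the input letters at the last positions of rows $j+1,j+2,\dots$. Fix a machine $M$. With $(a,v)$ ranging over $A\times\{0,1\}$, put
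\begin{align*}
\fo{head}&=\textstyle\bigvee_{(a,v)}\big([a]_x\wedge[(q_0,(a,v))]_y\big),\qquad
\fo{fresh}=\bigvee_{(a,v)}\big([a]_x\wedge[(a,v)]_y\big),\\
\fo{step}&=\textstyle\bigwedge_{c,c',c''\in\Delta,\ c'\neq\bot}\big([c]_y\wedge\X[c']_y\wedge\X\X[c'']_y\rightarrow\X\D[f(c,c',c'')]_y\big).
\end{align*}
Let $\fo{final}$ say that the current cell letter of $y$ contains $q_f$, and define
\begin{align*}
\fo{run}(x,y)={}&s_x\wedge\X\big(\fo{head}\wedge\X(\fo{fresh}\U s_x)\big)\\
&\wedge\G\big((s_x\leftrightarrow[\bot]_y)\wedge(\fo{end}_x\rightarrow\fo{fresh})\wedge\fo{step}\big)\wedge\G\F\fo{final}.
\end{align*}
This formula has size polynomial in that of $M$.

\begin{lem}\label{lem:run}
Let $x$ be assigned a ruler $\rho$ and $y$ a follower $\tau$, with both pointers at $t_j$.
\begin{enumerate}
\item If $\fo{run}(x,y)$ holds, then $M$ accepts $\inp_j(\rho)$.
\item If $M$ accepts $\inp_j(\rho)$, then there is a $\gamma\in\Delta^\omega$, depending only on $\rho$ and $j$, such that $\fo{run}(x,y)$ holds whenever the cell word of $\tau$ from position $t_j$ on is $\gamma$.
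\end{enumerate}
\end{lem}
\begin{proof}
Let $\alpha=\inp_j(\rho)$ and $n=\ell_j-1\ge2$. For $\beta\in\{0,1\}^\omega$, consider the run of $M$ on $(\alpha,\beta)$. Let $r_m$ consist of $\bot$ followed by the contents of cells $0,\dots,n+m-1$ after $m$ steps, and let $\gamma_\beta=r_0r_1\cdots$. Note that $r_m$ has length $\ell_{j+m}$.

After $m$ steps, the head has not been beyond cell $m\le n+m-2$. So, the head occurs in $r_m$, and neither the last cell of $r_m$ nor any later cell has been visited. Therefore, $r_{m+1}$ arises from $r_m$ by applying $f$ to every cell, with $\bot$ as the neighbor at both ends, and appending $(\alpha(n+m),\beta(n+m))$.

The second conjunct of $\fo{run}$ describes the cells of $r_0$. By Lemma~\ref{lem:jump}, the third describes the borders and the passage from $r_m$ to $r_{m+1}$. Both leave the bits of $\beta$ free. By induction on $m$, they hold if and only if the cell word from $t_j$ on is $\gamma_\beta$ for some $\beta$. Then, the last conjunct says that the run on $(\alpha,\beta)$ visits $q_f$ infinitely often.
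\end{proof}

\subsection{One Proposition}

Call a sentence \emph{plain} if it has no past operators, has no quantifier in the scope of a temporal or context operator, and is of one of two types: it has no contexts, or all its labels are empty. All sentences of \hltls and \hltlc are plain. The next lemma allows us to use as many propositions as we like in lower bounds.

\begin{lem}\label{lem:one}
There is an injection $\enc$ from traces over $\ap$ to traces over $\{p\}$ such that a system for $\enc(\Tr(\TS))$ is computable from $\TS$ in polynomial time. Given a plain sentence $\phi$, one can compute in polynomial time sentences $\phi_1,\phi_2,\phi_3$ over $\{p\}$ such that
\begin{enumerate}
\item $\setL\models\phi$ if and only if $\enc(\setL)\models\phi_1$, for all $\setL$,
\item $\Full_\ap\models\phi$ if and only if $\Full_p\models\phi_2$, and
\item if $\phi$ is prenex, then $\phi$ is (finite-state) satisfiable if and only if $\phi_3$ is.
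\end{enumerate}
These sentences are plain of the same type and use the same variables as $\phi$. If $\phi$ is prenex, they are prenex with the same prefix.
\end{lem}
\begin{proof}
Let $\ap=\{p_1,\dots,p_n\}$ and $N=2n+5$, and write traces over $\{p\}$ as bit sequences. The trace $\enc(\sigma)$ is a sequence of blocks $110\,c_10\,c_20\cdots c_{n+1}0$ of length $N$. In block $0$, all $c_r$ are $0$. In block $i+1$, the bits $c_1,\dots,c_n$ describe $\sigma(i)$, and $c_{n+1}$ is the parity of $i+1$. The claim about systems is clear. The formula $\fo{beg}=p\wedge\X p$ holds exactly at the beginnings of blocks. The image of $\enc$ is defined by an LTL formula $\fo{code}$ of polynomial size.

Let $\hat p_r=\X(\neg\fo{beg}\U(\fo{beg}\wedge\X^{2r+1}p))$ for $1\le r\le n+1$, which reads $c_r$ in the next block. For an LTL formula $\theta$, obtain $\hat\theta$ by replacing $p_r$ with $\hat p_r$ and $\X$ with $\X^N$. By induction, $\hat\theta$ holds at position $m$ of $\enc(\sigma)$ if and only if $\theta$ holds at position $\lfloor m/N\rfloor$ of $\sigma$. Put
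\[
\hat\Gamma=\{\hat\theta\mid\theta\in\Gamma\}\cup\Big\{\hat p_{n+1}\wedge\textstyle\bigwedge_{\theta\in\Gamma}(\G\hat\theta\vee\G\neg\hat\theta)\Big\}.
\]
If $\sigma$ has a last proper $\Gamma$-changepoint $i_0$, the additional formula is false before $Ni_0$ and changes its value at all $Ni$ with $i>i_0$, and nowhere inside a block. Otherwise, it is always false. So, the $\hat\Gamma$-changepoints of $\enc(\sigma)$ are exactly the positions $Ni$ for the $\Gamma$-changepoints $i$ of $\sigma$.

For the first type, obtain $\phi_1$ by replacing each atom $(p_r)_x$ with $\hat p_r$ on $x$, and each label $\Gamma$ with $\hat\Gamma$. For the second type, replace the atom with $\hat p_r$ on $x$ in the context $\{x\}$, replace $\X$ with $\X^N$, and replace $\psi_1\U\psi_2$ with $(\fo{beg}_v\rightarrow\psi_1)\U(\fo{beg}_v\wedge\psi_2)$. Here, $v$ is an assigned variable in the current context. If there is none, the operator moves no pointer and is replaced by its (right) argument. An induction in which $(\sigma,i)$ corresponds to $(\enc(\sigma),Ni)$ proves~(1).

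For~(2), relativize all quantifiers of $\phi_1$ to $\fo{code}$. If $\phi$ is prenex, move these guards into the quantifier-free part.

For~(3), add $\fo{code}(x)$ for every variable $x$ as a conjunct to the quantifier-free part of $\phi_1$. A (finite-state) model $\setL$ of $\phi$ yields the (finite-state) model $\enc(\setL)$. Conversely, if there is a universal quantifier, every model of $\phi_3$ has the form $\enc(\setL)$ with $\setL\models\phi$. If this model is finite-state, then so is $\setL$, by grouping paths into blocks of length $N$. If all quantifiers are existential, decoding the witnesses shows $\Full_\ap\models\phi$.
\end{proof}

\section{Satisfiability}

In this section, we classify the satisfiability problem. We begin with the decidable case, which we treat for all three problems. Its proof extends the translation of one-variable stuttering formulas into LTL from~\cite{BPS21}.

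\begin{lem}\label{lem:pspace}
For \ghltl sentences that have only one variable or no nested quantifiers, satisfiability, finite-state satisfiability, and model-checking are in \pspace, and the first two problems coincide.
\end{lem}
\begin{proof}
Write $\forall$ as $\neg\exists\neg$. At most one variable is assigned at any time. So, in a given model, the truth of a subformula $\exists x.\psi$ depends only on the context. Call a pair of such a subformula and a context a \emph{claim}. Only polynomially many claims are relevant. Outside of all quantifiers there is no pointer to move, so the sentence is a Boolean combination of claims.

Given the truth values of the claims nested in $\psi$, we translate $\psi$ into a PLTL formula of polynomial size. A temporal operator whose context does not contain $x$ is replaced by its (right) argument. For the others, let $\pi=\neg\Y\mathrm{true}\vee\bigvee_{\theta\in\Gamma}(\theta\leftrightarrow\neg\Y\theta)$. Then, $\kappa=\pi\vee\G\neg\pi$ defines the $\Gamma$-changepoints. We replace
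\begin{align*}
\X_\Gamma\psi_1&\quad\text{by}\quad\X(\neg\kappa\U(\kappa\wedge\psi_1)),\\
\psi_1\U_\Gamma\psi_2&\quad\text{by}\quad\psi_2\vee\big(\psi_1\wedge\X((\kappa\rightarrow\psi_1)\U(\kappa\wedge\psi_2))\big),
\end{align*}
and do the same for the past operators, with $\Y$ and $\Since$ in place of $\X$ and $\U$.

For model-checking, evaluate the claims from the inside out. For satisfiability, guess truth values for the claims that make the sentence true. They determine a PLTL formula for each claim. Let $\eta$ be the conjunction of the negated formulas of the false claims. Check that $\eta$ is satisfiable, and that so is $\eta\wedge\theta$ for the formula $\theta$ of each true claim. These conditions are necessary. If they hold, one lasso for each of them gives a finite-state model in which the claims have the guessed values.
\end{proof}

For the lower bounds, let $A=\{0,1,\#\}$. A trace \emph{carries} $z\in\{0,1\}^+$ if $s$ holds at positions $0$ and $|z|+2$ and nowhere in between, and the input letters at positions $1,\dots,|z|+1$ spell $z\#$. This is expressed by a synchronous formula $\fo{inst}_z(x)$ of polynomial size. If a ruler $\rho$ carries $z$, then $\inp_0(\rho)$ begins with $z\#$.

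\begin{lem}\label{lem:sat}
Satisfiability is $\Sigma^1_1$-hard for the prefixes $\exists\exists$ and $\forall\exists$ in \hltls, and for all four prefixes of length two in \hltlc.
\end{lem}
\begin{proof}
Let $P\in\Sigma^1_1$. Take a machine for $\{z\#\alpha\mid z\in P,\ \alpha\in A^\omega\}$ and put
\[
\chi_z(x,y)=\fo{rows}(x)\wedge\fo{inst}_z(x)\wedge\fo{copy}(x,y)\wedge\fo{grow}(x,y)\wedge\fo{run}(x,y).
\]
By Lemmas~\ref{lem:jump} and~\ref{lem:run}, some pair of traces satisfies $\chi_z$ if and only if $z\in P$. This handles $\exists\exists$.

For $\forall\exists$, take a fresh proposition $\dagger$ and the sentence $\forall x.\exists y.\,(\dagger_x\leftrightarrow\neg\dagger_y)\wedge(\dagger_x\rightarrow\chi_z)$. Every model has a trace that begins with $\dagger$, and thus a pair satisfying $\chi_z$. Conversely, such a pair becomes a model once we put $\dagger$ on its first trace only.

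In \hltlc, the ruler and the computation can be written on the same trace. Let $\fo{same}(x,y)$ be the synchronous formula saying that $x$ and $y$ are equal. Then, for $Q\in\{\exists,\forall\}$, the sentence $Qx.\forall y.\,\fo{same}(x,y)\rightarrow\chi_z$ is satisfiable if and only if $z\in P$.
\end{proof}

The two lemmas cover all prefixes.

\begin{thm}\label{thm:sat}
Satisfiability is \pspace-complete for $\hltls[w]$ if $w\in\forall^+\cup\exists\forall^*$, and for $\hltlc[w]$ and $\ghltl[w]$ if $|w|=1$. In these cases, it coincides with finite-state satisfiability. In all other cases, it is $\Sigma^1_1$-complete.
\end{thm}
\begin{proof}
A satisfiable \hltls sentence with a prefix in $\forall^+\cup\exists\forall^*$ has a model consisting of one trace. On such a model, all pointers are always equal. So, we may identify all variables and quantify the remaining one existentially. By Lemma~\ref{lem:pspace}, the result is decidable in \pspace, and if it is satisfiable, it has a lasso as a witness. That lasso is a finite-state model of the original sentence. The case $|w|=1$ is Lemma~\ref{lem:pspace}, and \pspace-hardness is inherited from LTL.

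Satisfiability for \ghltl is in $\Sigma^1_1$~\cite[Theorem~4.1]{RZ}. Every prefix outside $\forall^+\cup\exists\forall^*$ contains $\exists\exists$ or $\forall\exists$. So, Lemma~\ref{lem:sat} gives the remaining lower bounds.
\end{proof}

\section{Model-Checking}

In this section, we prove our main result. For the upper bound, we arithmetize the semantics as in~\cite[Lemma~5.1]{RZ}, but avoid all set quantifiers that do not stem from trace quantifiers.

\begin{lem}\label{lem:upper}
Model-checking and finite-state satisfiability for $\ghltl[w]$ are in $\Lambda(w)$.
\end{lem}
\begin{proof}
Represent every assigned variable by a set variable for its trace and a number variable for its pointer. By closedness, membership in $\Tr(\TS)$ is expressible with number quantifiers only, given a code of $\TS$ as a number. The same is true for the semantics of PLTL, and hence for being the $m$-th $\Gamma$-successor or $\Gamma$-predecessor of a position. Contexts are determined by the syntax.

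So, the semantic clauses translate a sentence effectively into second-order arithmetic. Temporal operators contribute only number quantifiers and keep the polarity of their arguments. Each trace quantifier contributes one set quantifier of the same kind. After pushing negations inwards, the set quantifiers along every branch form a scattered subword of $w$. By induction and the closure properties, the translation can be effectively turned into a $\Lambda(w)$ formula. Finite-state satisfiability only adds a number quantifier for the code of $\TS$.
\end{proof}

We turn to the lower bound. Let $k\ge2$ and let $Q_1,\dots,Q_k$ be alternating quantifiers with $Q_k=\exists$. Every set in $\Lambda(Q_1\cdots Q_k)$ consists of those $z$ that satisfy
\begin{equation}\label{eq:nf}
Q_1X_1\ \cdots\ Q_{k-2}X_{k-2}\ \forall X_{k-1}.\ R(z,X_1,\dots,X_{k-1})
\end{equation}
for some $\Sigma^1_1$ relation $R$. For later use, we also allow $k$ to be a computable function of $z$, with $R$ a $\Sigma^1_1$ relation on words and finite tuples of sets.

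For $\alpha\in\{0,1\}^\omega$ and $1\le i<k$, let $\alpha_i=\{n\mid\alpha((k-1)n+i-1)=1\}$. Fix a machine for the $\Sigma^1_1$ set
\[
\{z\#\alpha\mid\alpha\in\{0,1\}^\omega\text{ and }R(z,\alpha_1,\dots,\alpha_{k-1})\}.
\]
We store the sets in fresh propositions $d_1,\dots,d_{k-1}$. All rulers that carry $z$ have their rows at the same positions. For an arbitrary trace $\sigma$, let $X_i(\sigma)$ be the set of all $n$ such that $d_i$ holds in $\sigma$ at the last position of row $(k-1)n+i$ of these rulers. By choosing the values of $d_i$, we can make $X_i(\sigma)$ any set.

Using fresh propositions $m_1,\dots,m_{k-1}$, a synchronous formula $\fo{link}(x)$ of size polynomial in $k$ expresses the following about a leader:
\begin{itemize}
\item The rows $1,2,3,\dots$ are labeled cyclically by $m_1,\dots,m_{k-1}$, each with exactly one label that holds throughout the row.
\item At the last position of each such row with label $m_i$, the input letter is $1$ if $d_i$ holds there, and $0$ otherwise.
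\end{itemize}
If a ruler $\rho$ carries $z$ and satisfies $\fo{link}$, then $\inp_0(\rho)=z\#\alpha$ with $\alpha_i=X_i(\rho)$ for all $i$.

Let $\fo{inst}(x)$ be a synchronous formula, to be chosen later. Writing $x$ for $x_{k-1}$ and $y$ for $x_k$, put
\[
\Phi_k=\exists y.\ \big(\fo{rows}(x)\wedge\fo{inst}(x)\wedge\fo{link}(x)\big)\rightarrow\big(\fo{copy}(x,y)\wedge(\fo{grow}(x,y)\rightarrow\fo{run}(x,y))\big).
\]
For $i<k$, let $\fo{eq}_i$ say that $x_{i-1}$ and $x_i$ agree everywhere on $d_1,\dots,d_{i-1}$, with $\fo{eq}_1=\mathrm{true}$. Put
\[
\Phi_i=\begin{cases}
\exists x_i.\ \fo{eq}_i\wedge\Phi_{i+1}&\text{if }Q_i=\exists,\\
\forall x_i.\ \fo{eq}_i\rightarrow\Phi_{i+1}&\text{if }Q_i=\forall.
\end{cases}
\]
The formula $\Phi_1$ has a prenex form with prefix $Q_1\cdots Q_k$.

\begin{lem}\label{lem:core}
Let $\setL$ contain all traces that carry $z$. Assume that a leader in $\setL$ satisfies $\fo{inst}$ if and only if it carries $z$. Then, $\setL\models\Phi_1$ if and only if~\eqref{eq:nf} holds.
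\end{lem}
\begin{proof}
Assign $\rho\in\setL$ to $x_{k-1}$. If $\rho$ violates the premise of $\Phi_k$, then $\Phi_k$ holds. Otherwise, $\rho$ is a leader that carries $z$. So, $\setL$ contains followers with the same values of $s$ as $\rho$ and with any cell word we like. If $\rho$ is not a ruler, each of them violates $\fo{grow}$, and $\Phi_k$ holds again. If $\rho$ is a ruler, then $\fo{copy}$ implies $\fo{grow}$. By Lemma~\ref{lem:run}, $\Phi_k$ then holds if and only if $R(z,X_1(\rho),\dots,X_{k-1}(\rho))$.

Thus, only rulers satisfying the premise matter for the universal quantifier of $\Phi_{k-1}$. Such rulers exist in $\setL$ for all choices of the values of $d_1,\dots,d_{k-1}$. Hence, for $i=k-1$, the formula $\Phi_i$ holds with $\sigma$ assigned to $x_{i-1}$ if and only if
\[
Q_iX_i\ \cdots\ \forall X_{k-1}.\ R(z,X_1(\sigma),\dots,X_{i-1}(\sigma),X_i,\dots,X_{k-1}).
\]
This equivalence follows for smaller $i$ by downward induction, since $\fo{eq}_i$ preserves the first $i-1$ sets and leaves the $i$-th one free. The case $i=1$ is the lemma.
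\end{proof}

We can now match the upper bound for every prefix.

\begin{thm}\label{thm:mc}
Model-checking for each of $\hltls[w]$, $\hltlc[w]$, and $\ghltl[w]$ is \pspace-complete if $|w|=1$ and $\Lambda(w)$-complete if $|w|\ge2$. In the latter case, it is $\Lambda(w)$-hard
\begin{enumerate}
\item for the fixed two-vertex system $\Full_p$, and also
\item for a fixed sentence over one proposition.
\end{enumerate}
\end{thm}
\begin{proof}
The upper bounds are Lemmas~\ref{lem:pspace} and~\ref{lem:upper}, and \pspace-hardness is inherited from LTL. Let $|w|\ge2$. Negating the sentence dualizes the prefix, so we may assume that $w$ ends with $\exists$. Using dummy quantifiers, we may assume that $w$ is $\exists\exists$ or an alternating prefix $Q_1\cdots Q_k$ with $k\ge2$. Fix a $\Lambda(w)$-complete set $P$. This fixes the machine and the set $\ap$ of propositions.

For~(1), use $\exists x.\exists y.\chi_z$ from Lemma~\ref{lem:sat} if $w=\exists\exists$, and otherwise the prenex form of $\Phi_1$ with $\fo{inst}=\fo{inst}_z$. The sentence holds in $\Full_\ap$ if and only if $z\in P$. Now, apply Lemma~\ref{lem:one}(2).

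For~(2), replace $\fo{inst}_z$ by $\mathrm{true}$, so that the sentence no longer depends on $z$. The traces that carry $z$ are the traces of a system with $O(|z|)$ vertices. This system satisfies the sentence if and only if $z\in P$, by Lemma~\ref{lem:core} or by the argument for $\chi_z$. Now, apply Lemma~\ref{lem:one}(1).
\end{proof}

\begin{cor}
For every $w$ with $|w|\ge2$, there are sentences in $\hltls[w]$ and in $\hltlc[w]$ that are not equivalent over finite transition systems to any sentence in $\ghltl[w']$, if $w'$ has fewer blocks than $w$ or has equally many blocks and begins with the other quantifier.
\end{cor}
\begin{proof}
Otherwise, a $\Lambda(w)$-hard set would belong to the dual class, by Theorem~\ref{thm:mc}(2) and Lemma~\ref{lem:upper}.
\end{proof}

By Lemma~\ref{lem:upper}, prenex sentences with boundedly many variables do not reach second-order arithmetic. If variables can be reused, two are enough. This is optimal by Lemma~\ref{lem:pspace}.

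\begin{thm}\label{thm:two}
Model-checking two-variable \ghltl sentences against $\Full_p$ is polynomial-time equivalent to truth in second-order arithmetic. This holds even for plain sentences of either type.
\end{thm}
\begin{proof}
The upper bound is~\cite[Lemma~5.1]{RZ}. For the lower bound, put a given sentence of second-order arithmetic into prenex form. Replace its number quantifiers by set quantifiers, letting a set stand for its least element and the empty set for $0$. Add dummy quantifiers to obtain, in polynomial time, an equivalent sentence $z=Q_1X_1\cdots\forall X_{k-1}.\theta$ with alternating quantifiers and no set quantifiers in $\theta$.

Let $R(z,X_1,\dots,X_{k-1})$ say that $\theta$ is true. This is a single $\Sigma^1_1$ relation: it asserts the existence of a valuation of all numerical instances of subformulas of $\theta$ that obeys the clauses of the semantics and makes $\theta$ true. So, one machine serves for all $z$, and $\Phi_1$ with $\fo{inst}=\fo{inst}_z$ is computable in polynomial time. The only free variable of $\Phi_i$ is $x_{i-1}$. Hence, we can rename $x_i$ to $x$ or $y$ according to the parity of $i$. Lemmas~\ref{lem:core} and~\ref{lem:one}(2) complete the reduction.
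\end{proof}

\section{Finite-state Satisfiability}

In this section, we classify finite-state satisfiability. The difficulty is that a sentence has to force enough traces into its finite-state models without using additional quantifiers. We first treat universal sentences, which cannot do so.

\begin{lem}\label{lem:univ}
It is decidable whether $\{\sigma\}\models\phi$, given a lasso $\sigma$ and a \ghltl sentence $\phi$. For $n\ge2$, finite-state satisfiability for $\hltlc[\forall^n]$ and $\ghltl[\forall^n]$ is $\Sigma^0_1$-complete.
\end{lem}
\begin{proof}
Over $\{\sigma\}$, an assignment is a tuple of positions. The $\Gamma$-changepoints of $\sigma$ form an effectively ultimately periodic set. So, the number of changepoints in an interval is definable in Presburger arithmetic, and so are the $m$-th successor and predecessor, with $m$ as a variable. The semantics of $\phi$ therefore translates into Presburger arithmetic, which is decidable.

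Truth of a sentence in $\ghltl[\forall^n]$ is preserved under nonempty subsets. So, the sentence is finite-state satisfiable if and only if a single lasso satisfies it. This is a $\Sigma^0_1$ condition.

For hardness, we reduce from the question whether a machine started on a tape of blanks~$\square$ ever reaches $q_f$. Obtain $\fo{step}'$ from $\fo{step}$ by replacing $\D$ with $\D\X$. Consider $\forall x.\forall y.\,\fo{same}(x,y)\rightarrow\psi$, where
\begin{align*}
\psi={}&\fo{rows}(x)\wedge\G(s_x\rightarrow\D\X s_y)\wedge\X\big([(q_0,\square)]_y\wedge\X([\square]_y\U s_x)\big)\\
&\wedge\G\big((s_x\leftrightarrow[\bot]_y)\wedge\fo{step}'\big)\wedge\F\fo{final}.
\end{align*}
Let $x$ and $y$ be equal. As in Lemma~\ref{lem:jump}, the second conjunct says that $t_j+\ell_{j+1}=t_{j+1}$ for all $j$, i.e., all rows have the same length. Then, $\D\X$ moves $y$ to the same offset in the next row. So, the rows show the successive configurations on a fixed number of cells for as long as the head stays on them. If it leaves them, no state occurs afterwards. Thus, a model exists only if $q_f$ is reached. Conversely, if $q_f$ is reached, choose sufficiently long rows. Each row determines the next, so we obtain a lasso that is a model.
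\end{proof}

Next, we consider prefixes in which an existential quantifier follows a universal one. As in~\cite[Lemma~6.1]{RZ}, we force all finite words into the model and appeal to closedness. A binary counter lets us do so with quantifiers that are already present. The formula
\[
\fo{inc}(x,y)=\G(p_x\wedge\neg p_y)\vee\Big((p_x\wedge\neg p_y)\U\big(\neg p_x\wedge p_y\wedge\X\G(p_x\leftrightarrow p_y)\big)\Big)
\]
says that $y=x+1$, where the values of $p$ are read as a binary numeral with the least significant bit first. If we repeatedly increment any trace, its prefix of length $n$ cycles through all $2^n$ words.

\begin{lem}\label{lem:ae}
If $w$ contains the factor $\forall\exists$, then finite-state satisfiability for $\hltls[w]$ and for $\hltlc[w]$ is $\Lambda(w)$-hard.
\end{lem}
\begin{proof}
We reduce from Theorem~\ref{thm:mc}(1). Let $\phi$ be a sentence over $\{p\}$ with prefix $w$ and quantifier-free part $\psi$, and let $\forall x.\exists y$ be adjacent in its prefix. With a fresh proposition $\dagger$, obtain $\phi'$ by replacing $\psi$ with
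\[
\F\dagger_y\ \wedge\ \Big(\F\dagger_x\rightarrow\fo{inc}(x,y)\wedge\big(\neg\dagger_y\U(\dagger_x\wedge\neg\dagger_y)\big)\Big)\ \wedge\ (\G\neg\dagger_x\rightarrow\psi).
\]
The until says that the first $\dagger$ of $y$ comes later than the first $\dagger$ of $x$. Note that $\psi$ depends only on the values of $p$. We view evaluation as the usual game between an existential and a universal player.

Assume $\Full_p\models\phi$. In $\Full_{\{p,\dagger\}}$, the existential player follows her winning strategy for $\phi$ and adds a $\dagger$ to her choice of $y$. She deviates only if $x$ contains $\dagger$, in which case she picks $y=x+1$ with a later first $\dagger$. Hence, $\Full_{\{p,\dagger\}}\models\phi'$.

Conversely, assume $\TS\models\phi'$. For every trace $x$ of $\TS$, some trace $y$ of $\TS$ satisfies the first two conjuncts. So, $\TS$ has traces $\sigma_0,\sigma_1,\dots$ containing $\dagger$, where $\sigma_{m+1}=\sigma_m+1$ and the position of the first $\dagger$ strictly increases. Therefore, every finite word over $2^{\{p\}}$ is a prefix of some $\sigma_m$. By closedness, $\TS$ has all traces without $\dagger$. If the universal player picks only such traces, the winning strategy for $\phi'$ has to satisfy $\psi$. Erasing $\dagger$ from its answers shows $\Full_p\models\phi$.
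\end{proof}

It remains to treat prefixes in $\exists^+\forall^+$. Here, a sentence can demand only finitely many traces. However, one suitable trace forces a finite system to have many others. An infinite word is \emph{rich} if it contains every finite word as a factor.

\begin{lem}[cf.~\cite{Staiger97}]\label{lem:rich}
Let $Z\subseteq\Delta^\omega$ be the set of label sequences of the infinite paths from given vertices in a finite labeled graph. If $Z$ contains a rich word, then $u\Delta^\omega\subseteq Z$ for some finite word $u$.
\end{lem}
\begin{proof}
The set $Z$ has finitely many residuals $u^{-1}Z=\{\gamma\mid u\gamma\in Z\}$, and they are closed. Call $\emptyset$ and $\Delta^\omega$ trivial. Residuals of a trivial set are trivial. By closedness, every residual other than $\Delta^\omega$ is taken to $\emptyset$ by some finite word. Treating the residuals one after the other and concatenating, we get one word $v$ that takes every residual to a trivial one. The rich word has a prefix $u$ ending in $v$. Then, $u^{-1}Z$ is trivial and nonempty.
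\end{proof}

We have no control over $u$. So, we let computations start in any row, and make the input insensitive to the starting row.

\begin{lem}\label{lem:ea}
Finite-state satisfiability is $\Sigma^1_2$-hard for $\hltlc[\exists\forall]$ and for $\hltls[\exists\exists\forall]$.
\end{lem}
\begin{proof}
Let $P=\{z\mid\exists X.\,\neg R(z,X)\}$ with $R\in\Sigma^1_1$. Let $A=\{0,1\}$, and for $\alpha\in A^\omega$ put
\[
\dec(\alpha)=\{n\mid 10^n1\text{ occurs infinitely often in }\alpha\}.
\]
Every subset of $\nats$ has this form, and words with a common suffix have the same value. So, for a ruler $\rho$, the set $X(\rho)=\dec(\inp_j(\rho))$ does not depend on $j$, and every set arises from some ruler. Given $z$, compute a machine for $\{\alpha\mid R(z,\dec(\alpha))\}$ by Lemma~\ref{lem:machine}.

Identify $\Delta$ with the integers modulo $B=|\Delta|$. With a fresh proposition $g$ for the carry, let
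\begin{align*}
\fo{count}(x,y)=\G\Big(&(s_x\rightarrow g_x)\wedge\big(\neg\fo{end}_x\rightarrow(\X g_x\leftrightarrow(g_x\wedge[B-1]_y))\big)\\
&\wedge\textstyle\bigwedge_{c\in\Delta}\big([c]_y\rightarrow(g_x\rightarrow\D[c+1]_y)\wedge(\neg g_x\rightarrow\D[c]_y)\big)\Big).
\end{align*}
Let $x$ be a ruler and $y$ a follower, and read the rows of the cell word of $y$ as numerals in base $B$. The formula implies that the first $\ell_j$ digits of row $j+1$ represent row $j$ plus one, modulo $B^{\ell_j}$. Hence, the cell word is rich. Also, for every ruler, the formula can be satisfied by choosing the cell word and the values of $g$. The sentences for \hltlc and \hltls are
\begin{gather*}
\exists x.\forall y.\ \fo{rows}(x)\wedge\big(\fo{same}(x,y)\rightarrow\fo{grow}(x,y)\wedge\fo{count}(x,y)\big)\wedge\neg\F\fo{run}(x,y),\\
\exists x.\exists x'.\forall y.\ \fo{rows}(x)\wedge\fo{copy}(x,x')\wedge\fo{grow}(x,x')\wedge\fo{count}(x,x')\wedge\big(\fo{foll}(y)\rightarrow\neg\F\fo{run}(x,y)\big).
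\end{gather*}

Let $z\in P$. Choose for $x$ a ruler $\rho$ with $\neg R(z,X(\rho))$, and write the counter on $x$ itself or on $x'$, respectively. The machine accepts no $\inp_j(\rho)$. By Lemma~\ref{lem:run}(1), no follower satisfies $\F\fo{run}$. So, $\Full_\ap$ is a model.

Conversely, let $\TS$ be a model and $\rho$ the witness for $x$. Then, $\rho$ is a ruler, and $\TS$ has a follower with a rich cell word, namely $\rho$ or the witness for $x'$. Let $Z$ be the set of cell words of the followers in $\Tr(\TS)$. Lemma~\ref{lem:rich} applies, after deleting the vertices labeled with $b$ in the case of \hltls. So, $u\Delta^\omega\subseteq Z$ for some $u$. Choose $j$ with $t_j\ge|u|$. If $R(z,X(\rho))$ held, the machine would accept $\inp_j(\rho)$. By Lemma~\ref{lem:run}(2), some follower in $\Tr(\TS)$ would then satisfy $\fo{run}$ at position $t_j$, which the sentence forbids. Hence, $z\in P$.
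\end{proof}

This completes Table~\ref{tab}.

\begin{thm}\label{thm:fss}
Finite-state satisfiability is \pspace-complete for $\hltls[w]$ if $w\in\forall^+\cup\exists\forall^*$, and for $\hltlc[w]$ and $\ghltl[w]$ if $|w|=1$. It is $\Sigma^0_1$-complete for $\hltlc[\forall^n]$ and $\ghltl[\forall^n]$ if $n\ge2$. In all other cases, it is $\Lambda(w)$-complete.
\end{thm}
\begin{proof}
The first two claims are Theorem~\ref{thm:sat} and Lemma~\ref{lem:univ}. In the other cases, Lemma~\ref{lem:upper} gives the upper bound. If $w$ contains $\forall\exists$, the lower bound is Lemma~\ref{lem:ae}. Otherwise, $w=\exists^m\forall^n$ with $m\ge1$, and $m\ge2$ in the case of \hltls. If $n\ge1$, use Lemma~\ref{lem:ea}. If $n=0$, then $m\ge2$ and Lemma~\ref{lem:sat} applies, since a satisfiable existential sentence holds in $\Full_\ap$.
\end{proof}

By Lemma~\ref{lem:one}, all lower bounds in the table hold for one proposition. We also obtain the counterpart of Theorem~\ref{thm:two}.

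\begin{cor}
Finite-state satisfiability of two-variable \ghltl sentences over one proposition is polynomial-time equivalent to truth in second-order arithmetic.
\end{cor}
\begin{proof}
By closedness, a system over $\{p\}$ satisfies $\forall x.\exists y.\,\fo{inc}(x,y)$ if and only if it has all traces. Add this conjunct to the sentences from Theorem~\ref{thm:two}. The upper bound is~\cite[Lemma~6.3]{RZ}.
\end{proof}

\section{Capturing the Analytical Hierarchy}

In this section, we show that the logics can express all properties of systems in a level of the analytical hierarchy, and not merely a complete one. Fix a nonempty set $\ap$. For a system $\TS$ over $\ap$ and a finite set $H$ of fresh propositions, let $\TS^H$ be the product of $\TS$ and $\Full_H$. Its traces are those whose projection to $\ap$ is in $\Tr(\TS)$. For a single fresh proposition $p$, we write $\TS^+$ for $\TS^{\{p\}}$.

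Fix an effective enumeration $(\TS_z)_{z\in\{0,1\}^+}$ of the systems over $\ap$. A \emph{property} is a class $\K$ of such systems in which membership depends only on the set of traces. It is in $\Sigma^1_k$ if $\{z\mid\TS_z\in\K\}$ is. A sentence $\phi$ \emph{defines} $\K$ if, for all $\TS$, we have $\TS\in\K$ if and only if $\TS^+\models\phi$.

Our sentences guess a code $z$, verify that it describes the system, and then reason about $z$. The next lemma provides the verification.

\begin{lem}\label{lem:equiv}
In each of \hltls and \hltlc, there is a formula $\fo{equiv}(x_0)$ with prefix $\forall\forall\exists\exists$, over $\ap\cup H$ for some $H$, with the following property. If $x_0$ is assigned a trace that carries $z$, then $\fo{equiv}(x_0)$ holds in $\TS^H$ if and only if $\Tr(\TS)=\Tr(\TS_z)$.
\end{lem}
\begin{proof}
We use a second input alphabet $A'=(\{0,1,\#\}\times2^\ap)\cup\{\$\}$, represented by its own propositions in $H$. Let $u\in(2^\ap)^n$ with $n>|z|$. A leader \emph{displays} $(z,u)$ if
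\begin{itemize}
\item its first row has length $n+1$,
\item its $A'$-letters at positions $1,\dots,n$ are pairs whose first components spell $z\#^{n-|z|}$ and whose second components spell $u$, and
\item all its later $A'$-letters are $\$$.
\end{itemize}
The word $z\#$ occupies the same positions on this trace as on a trace carrying $z$. So, a synchronous formula $\fo{show}(x_0,x)$ expresses that $x$ displays $(z,u)$ for some $u$, where $z$ is carried by $x_0$. Also, a synchronous formula $\fo{pref}(x,v)$ expresses that $u$ is a prefix of the projection of $v$ to $\ap$. Until $\fo{end}_x$ holds, it compares the current letter of $v$ with the second component of the next letter of $x$.

For a ruler $\rho$ displaying $(z,u)$, the word $\inp_0(\rho)$ over $A'$ consists of these $n$ pairs followed by $\$^\omega$. By Lemma~\ref{lem:machine}, there is a machine that accepts such a word if and only if $u$ is a prefix of a trace of $\TS_z$. There is another one that accepts it if and only if this is not the case. Let $\fo{run}_+$ and $\fo{run}_-$ be their formulas, and let $\fo{equiv}(x_0)$ be
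\begin{align*}
\forall x.\forall x'.\exists y.\exists y'.\ &\big(\fo{rows}(x)\wedge\fo{show}(x_0,x)\big)\rightarrow\Big(\fo{copy}(x,y)\wedge\Big[\fo{grow}(x,y)\rightarrow{}\\
&\quad\big(\fo{run}_+(x,y)\wedge\fo{pref}(x,y')\big)\vee\big(\fo{run}_-(x,y)\wedge\neg\fo{pref}(x,x')\big)\Big]\Big).
\end{align*}
As in Lemma~\ref{lem:core}, only rulers matter for $x$, and every $u$ with $|u|>|z|$ is displayed by a ruler in $\Tr(\TS^H)$. If $u$ is a prefix of a trace of $\TS_z$, the formula demands a trace $y'$ with prefix $u$. Otherwise, it demands that no trace $x'$ has prefix $u$. So, it says that $\TS$ and $\TS_z$ have the same prefixes of all lengths above $|z|$. By closedness, this means $\Tr(\TS)=\Tr(\TS_z)$.
\end{proof}

\begin{thm}\label{thm:capture}
Let $k\ge3$, and consider any of the logics \hltls, \hltlc, and \ghltl. A property is in $\Sigma^1_k$ if and only if it is defined by a sentence in the $w$-fragment of this logic for some $w$ with $\Lambda(w)=\Sigma^1_k$. The same holds for $\Pi^1_k$.
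\end{thm}
\begin{proof}
The claim for $\Pi^1_k$ follows by negation, and definable properties are in $\Lambda(w)$ by Lemma~\ref{lem:upper}. So, let $\K\in\Sigma^1_k$. We first allow a set $H$ of several fresh propositions.

Apply Lemma~\ref{lem:core} to $\{z\mid\TS_z\in\K\}$ if $k$ is odd. If $k$ is even, apply it to the complement and negate the formula. In both cases, let $\fo{inst}(x)$ be the synchronous formula saying that $x$ carries the same word as an additional variable $x_0$. We obtain a formula $\Phi(x_0)$ over $H$ with $k$ alternating quantifiers, beginning with $\exists$. Every trace over $H$ is the projection of a trace of $\TS^H$. Hence, if $x_0$ carries $z$, then $\Phi(x_0)$ holds in $\TS^H$ if and only if $\TS_z\in\K$. Carrying some word is an LTL property. By Lemma~\ref{lem:equiv}, the sentence
\[
\exists x_0.\ (x_0\text{ carries some word})\wedge\fo{equiv}(x_0)\wedge\Phi(x_0)
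\]
holds in $\TS^H$ if and only if $\TS\in\K$. As $k\ge3$, the quantifiers of $\fo{equiv}$ can be put into the second and third block of $\Phi$. This gives a prenex sentence with $k$ blocks.

It remains to replace $H$ by the single proposition $p$. We replace each variable $v$ by a group of variables with the same quantifier as $v$:
\begin{itemize}
\item The variable $v$ itself supplies the propositions in $\ap$.
\item A variable $v^b$ supplies $b$, i.e., the atom $b_v$ becomes $p_{v^b}$.
\item For every other $h\in H$, the atom $h_v$ becomes $p_{v^{h,0}}\vee p_{v^{h,1}}$. These two variables are relativized to traces satisfying $\G\neg(p\wedge\X p)$.
\end{itemize}
Every sequence of values of $h$ can be represented, by splitting it into even and odd positions. The number of blocks does not change. For \hltlc, we replace each variable in a context by its group. Then, each group moves together, so the meaning is preserved.

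For \hltls, we replace the label $\{b\}$ by $\Gamma=\{p\wedge\G\F(p\wedge\X p)\}$. This label occurs only in subformulas $\D\psi$, which are not nested, and all pointers are equal outside of them. The value of $\D\psi$ matters only if its variable $x$ is a leader and its variable $y$ is a follower. Moreover, $\D\psi$ reads only $b$ on $x$, and only propositions in $H\setminus\{b\}$ on $y$. For a leader, the formula in $\Gamma$ is equivalent to $p$ on $x^b$, so this pointer jumps to the next row. On the variables $y^{h,0}$ and $y^{h,1}$, the formula is always false, so these pointers advance by one. Hence, $\D\psi$ keeps its meaning.
\end{proof}

\begin{rem}
Neither hypothesis can be dropped. Without the extra proposition, every sentence defines a decidable property of systems with a single trace, by Lemma~\ref{lem:univ}. But there are undecidable such properties in $\Sigma^1_1$.

For $k\le2$, the theorem fails for \hltls and \hltlc. Consider the decidable property of having all traces, and suppose that a sentence with a prefix in $\exists^*\forall^*$ defines it. Fix witnesses for the existential variables in $\Full_\ap^+$, or an arbitrary trace if there are none. Let $\TS$ have the traces over $\ap$ that share their first $n$ letters with the projection of one of these traces. Then, $\TS^+$ still satisfies the sentence, but $\TS$ misses some trace if $n$ is large. Dually, no sentence with a prefix in $\forall^*\exists^*$ defines the complement.
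\end{rem}

\section{Conclusion}

We have determined the complexity of satisfiability, finite-state satisfiability, and model-checking for every quantifier prefix of \hltls, \hltlc, and \ghltl. For model-checking with at least two quantifiers, each block of trace quantifiers is worth exactly one level of the analytical hierarchy, even for a fixed system or a fixed sentence. The equivalence with second-order arithmetic proved by Regaud and Zimmermann needs only two variables and one proposition. From the third level on, the correspondence extends to expressive power, provided that one unconstrained proposition is available.

Our lower bounds rest on a single asynchronous operation, the jump $\J$. It would be interesting to obtain a similar classification for asynchronous HyperLTL~\cite{RZ26}, where pointers are moved by a quantified trajectory instead of by the formula.

\begin{thebibliography}{99}

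\bibitem{BBST24}
A.~Bombardelli, L.~Bozzelli, C.~S\'anchez, and S.~Tonetta.
Unifying asynchronous logics for hyperproperties.
In \emph{FSTTCS 2024}, LIPIcs 323, 2024. arXiv:2404.16778.

\bibitem{BPS21}
L.~Bozzelli, A.~Peron, and C.~S\'anchez.
Asynchronous extensions of HyperLTL.
In \emph{LICS 2021}. arXiv:2104.12886.

\bibitem{BPS22}
L.~Bozzelli, A.~Peron, and C.~S\'anchez.
Expressiveness and decidability of temporal logics for asynchronous hyperproperties.
In \emph{CONCUR 2022}. arXiv:2207.02956.

\bibitem{CFKMRS14}
M.~R. Clarkson, B.~Finkbeiner, M.~Koleini, K.~K. Micinski, M.~N. Rabe, and C.~S\'anchez.
Temporal logics for hyperproperties.
In \emph{POST 2014}. arXiv:1401.4492.

\bibitem{CS10}
M.~R. Clarkson and F.~B. Schneider.
Hyperproperties.
\emph{Journal of Computer Security}, 18(6):1157--1210, 2010.

\bibitem{DS02}
S.~Demri and Ph.~Schnoebelen.
The complexity of propositional linear temporal logics in simple cases.
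\emph{Information and Computation}, 174(1):84--103, 2002.

\bibitem{Finkel09}
O.~Finkel.
Highly undecidable problems for infinite computations.
\emph{RAIRO Theoretical Informatics and Applications}, 43(2):339--364, 2009. arXiv:0901.0373.

\bibitem{FKTZ}
M.~Fortin, L.~B. Kuijer, P.~Totzke, and M.~Zimmermann.
HyperLTL satisfiability is highly undecidable, HyperCTL$^*$ is even harder.
arXiv:2303.16699.

\bibitem{RZ}
G.~Regaud and M.~Zimmermann.
The complexity of generalized HyperLTL with stuttering and contexts.
\emph{Logical Methods in Computer Science}, 22(4:13), 2026. arXiv:2504.08509.

\bibitem{RZ26}
G.~Regaud and M.~Zimmermann.
The complexity of asynchronous HyperLTL.
arXiv:2606.06091, 2026.

\bibitem{Rogers}
H.~Rogers, Jr.
\emph{Theory of Recursive Functions and Effective Computability}.
MIT Press, 1987.

\bibitem{SC85}
A.~P. Sistla and E.~M. Clarke.
The complexity of propositional linear temporal logics.
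\emph{Journal of the ACM}, 32(3):733--749, 1985.

\bibitem{Staiger97}
L.~Staiger.
Rich $\omega$-words and monadic second-order arithmetic.
In \emph{CSL 1997}, LNCS 1414, Springer, 1998.

\end{thebibliography}

\end{document}
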